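\documentclass[twocolumn,amsmath,amssymb,aps]{revtex4}

\begin{document}

\title{Baryogenesis with a Definite Sign from Complex Hybrid Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the charge produced at the end of complex hybrid inflation has zero mean, and that one more renormalizable coupling, which tilts the waterfall potential, gives it a definite sign. We follow the fields from the inflationary valley to the end of reheating and obtain the final charge in closed form. It is independent of initial conditions and is produced mostly while the inflaton oscillates. The same coupling prevents cosmic strings and can give $n_s\simeq0.973$. If the inflaton is charged too, the $U(1)$ symmetry is exact, and the observed baryon asymmetry follows at a reheating temperature of $10^9$~GeV without isocurvature perturbations.
\end{abstract}

\maketitle

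The universe holds about $8.7\times10^{-11}$ baryons per unit of entropy, and we see no comparable regions of antimatter. Sakharov\cite{Sakharov} identified what a dynamical explanation needs: violation of baryon number, violation of C and CP, and a departure from equilibrium. The end of inflation provides the last ingredient, so it is natural to ask whether the fields that end inflation can provide the other two. An answer must account for the size of the asymmetry, and also for its having the same sign everywhere.

In this paper, we shall give such an answer within \emph{complex hybrid inflation}. In this proposal of Delepine, Mart\'inez and Ure\~na-L\'opez\cite{DMU}, the waterfall field $a$ of hybrid inflation\cite{Linde,Copeland} is complex and has a $U(1)$-breaking coupling to the inflaton. They estimated the charge at the phase transition and found a charge-to-entropy ratio $|n_a/s|\lesssim0.24\,(M/m_{Pl})^2$, where $M$ is the tachyonic mass of $a$. In\cite{MDU} this charge was taken to be conserved afterwards and was converted into leptons. We shall see that it is a fluctuation with zero mean. We then add one coupling and compute the mean charge up to the end of reheating. The main results are Eq.~(\ref{main}), for the original field content, and Eq.~(\ref{YB}), for a charged inflaton.

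A term linear in the waterfall field has been used before, to generate the inflaton slope\cite{Stewart} and to avoid topological defects\cite{Braglia}. The phase of an Affleck-Dine field\cite{AD} can be fixed by couplings that act during inflation\cite{DRT}, an idea applied to axion rotations in\cite{CoYamada}. Those mechanisms need a large displacement along a flat direction and non-renormalizable operators. An additional Affleck-Dine field was coupled to hybrid inflation in\cite{Berezhiani}.

The work closest to our last step is that of Lloyd-Stubbs and McDonald\cite{LSM}, who computed the asymmetry left by a complex inflaton with a symmetry-breaking mass term; see also\cite{HK,Cline,TY,MO}. There the initial phase is an input, and its fluctuations have to be controlled separately. In our case the phase is fixed by the Lagrangian, and the mass splitting comes from the vev of the waterfall field.

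We start with a real inflaton $\phi$ and a complex field $a=|a|e^{i\theta}$, with kinetic terms $\frac12(\partial\phi)^2+\frac12|\partial a|^2$ and the potential
\begin{eqnarray}
V&=&\frac{1}{4\lambda^2}\left(M^2-\lambda^2|a|^2\right)^2+\frac{m^2}{2}\phi^2\nonumber\\
&&+\frac{\phi^2}{2}\left[g^2|a-\eta\phi|^2+\delta\,\mathrm{Re}\,(a-\eta\phi)^2\right]. \label{V}
\end{eqnarray}
The model of\cite{DMU} is the case $\eta=0$. A rotation of $a$ has been used to make $\delta$ real and positive, and we assume $\delta\ll g^2$. The new parameter $\eta$ is complex and dimensionless.

The potential is renormalizable and non-negative. Its vacua lie at $\phi=0$ and $|a|=v\equiv M/\lambda$. We define $\phi_c=M/g$, $V_0=M^2v^2/4$ and $m_\phi=gv$; the last is the inflaton mass in the vacuum, up to small corrections from $m$ and $\delta$. We use the reduced Planck mass $M_P=m_{Pl}/\sqrt{8\pi}$, and $R$ is the scale factor.

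The parameter $\eta$ produces a \emph{tilt} $-\phi^3\,\mathrm{Re}(j^\ast a)$, where
\begin{equation}
j\equiv g^2\eta+\delta\eta^\ast\equiv|j|e^{i\alpha}.
\end{equation}
The angle $\alpha$ cannot be rotated away. The charge density $n_a=\mathrm{Im}(a^\ast\dot a)$ of a homogeneous field obeys
\begin{equation}
\dot n_a+3Hn_a=\delta\phi^2|a|^2\sin2\theta-|j|\phi^3|a|\sin(\theta-\alpha). \label{boltz}
\end{equation}
The symmetry $(\phi,a)\to(-\phi,-a)$ leaves $n_a$ unchanged, so we may take $\phi>0$ during inflation. We also take $0<\alpha<\pi/2$; the opposite sign of $\sin2\alpha$ gives the opposite charge.

Let us first see why the tilt is needed. For $\eta=0$, the reflection $a\to a^\ast$ is an exact symmetry and reverses $n_a$. The field $a$ is heavy for most of inflation, so it relaxes to its vacuum state, which is invariant under the reflection. Hence $\langle n_a\rangle=0$ at all later times, to all orders in the couplings. As in other C-symmetric models\cite{Dolgov}, one obtains regions of both signs.

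These regions are also small. We write $a=Q_++iQ_-$, and in the linear regime
\begin{eqnarray}
&&\ddot Q_\pm+3H\dot Q_\pm-R^{-2}\nabla^2Q_\pm+m_\pm^2Q_\pm=J_\pm,\label{modes}\\
&&m_\pm^2=(g^2\pm\delta)\phi^2-M^2,\quad J_++iJ_-=j\phi^3.\nonumber
\end{eqnarray}
For $\eta=0$ the $Q_\pm$ are independent Gaussian fields, with mode functions $\psi_\pm(k,t)$. The average $\bar n_a$ of $Q_+\dot Q_--Q_-\dot Q_+$ over a periodic box of comoving volume $\mathcal V$ has the variance
\begin{equation}
\langle\bar n_a^2\rangle=\frac{1}{\mathcal V}\int\frac{d^3k}{(2\pi)^3}\left|\psi_+\dot\psi_--\psi_-\dot\psi_+\right|^2. \label{var}
\end{equation}
The integrand falls as $k^{-4}$ at large $k$. It is bounded at small $k$, because those modes left the horizon while they were heavy. Thus $\bar n_a\propto\mathcal V^{-1/2}$, and the charge found in\cite{DMU} cancels over the observable universe.

Now let $\eta\neq0$, and keep for a moment the approximations of\cite{DMU}. These are a constant $H$, linear fields, and masses $m_\pm^2=(t_\pm-t)/\tau^3$ near the instability times $t_-<t_+$. Here $\tau^{-3}=2M^2|\dot\phi|/\phi_c$, and the sources can be evaluated at $\phi_c$. The only homogeneous solution of Eq.~(\ref{modes}) that is bounded in the past is $Q_\pm=J_\pm\tau^2f(u_\pm)$, where $u_\pm=(t-t_\pm)/\tau$ and
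\begin{equation}
f(u)=\int_0^\infty dp\,\exp\left(up-\frac32H\tau p^2-\frac{p^3}{3}\right).
\end{equation}
Indeed, the integrand of $f''+3H\tau f'-uf$ is a total derivative, and the integral equals one. The quantum fluctuations of $Q_\pm$ are still independent and have zero mean, so they drop out of
\begin{eqnarray}
\langle n_a\rangle&=&\frac12|j|^2\phi_c^6\,\tau^3\sin2\alpha\;f(u_+)f(u_-)\nonumber\\
&&\times\left[\frac{f'(u_-)}{f(u_-)}-\frac{f'(u_+)}{f(u_+)}\right]. \label{trans}
\end{eqnarray}
The derivative of $f'/f$ is the variance of $p$ under a positive weight. Since $u_->u_+$, the bracket is positive, and the charge has the sign of $\sin2\alpha$.

Eq.~(\ref{trans}) replaces the estimate of\cite{DMU} by an expectation value, with no prescription for the initial amplitudes. It is not yet the final charge, because the source in Eq.~(\ref{boltz}) acts as long as $\phi\neq0$. To go further we must specify the inflationary regime.

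As for inflation, the tilt offers an alternative to the blue spectrum of the original model. We define
\begin{equation}
z=\frac{\phi}{\phi_c},\quad w=z^2-1,\quad y=\frac{|a|}{v},\quad A=\frac{|\eta|\phi_c}{v}\ll1,
\end{equation}
and neglect $\delta/g^2$. When $A^2(1+w)^6\ll w^3$ the quartic term in $a$ is negligible, and the valley is at $a=\eta\phi(1+w)/w$. For the choice $m=|\eta|M$, the potential along it is
\begin{equation}
V=V_0\left[1-2A^2\left(1+\frac1w\right)\right]. \label{plateau}
\end{equation}
The choice need not be precise. A 10\% change in $m^2$ alters the slope by 10\% at $w=1$.

In slow roll, the number of e-foldings left before the critical region and the spectral index are
\begin{subequations}
\label{ns}
\begin{eqnarray}
N&=&\frac{\phi_c^2F(w)}{8A^2M_P^2},\quad F=\frac{w^2}{2}-w+\ln(1+w),\\
1-n_s&=&\frac{(3w+4)F}{Nw^3}=\frac1N\int_0^1\frac{(3w+4)p^2}{1+wp}\,dp.
\end{eqnarray}
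\end{subequations}
The $w$-derivative of the last integral is $\int_0^1p^2(3-4p)(1+wp)^{-2}dp$. This vanishes at $w=0$, and is positive for $w>0$ because the weight then favors small $p$. Therefore
\begin{equation}
\frac{4}{3N}<1-n_s<\frac{3}{2N},
\end{equation}
where the upper end is the result of mutated hybrid inflation\cite{Stewart}. The amplitude $A_s=2.1\times10^{-9}$ fixes $H=\pi\sqrt{A_s}\,\phi F/(Nw^2)$.

We now follow the fields beyond the linear regime. We shall take $v\ll\phi_c$, that is, $\lambda\gg g$ as in\cite{MDU}. The dynamics then depends on three numbers,
\begin{equation}
b=\frac{\phi_c}{M_P},\qquad q=\frac{A\phi_c^2}{v^2},\qquad c=\frac{6\delta M_P^2}{m_\phi^2}.
\end{equation}
We keep $b$ and $q$ of order unity and treat $c$ as small.

For $c=0$ the minimum in $a$ has $\theta=\alpha$, and its modulus is the only positive root of $y^3+wy=Az^3$. There is no bifurcation. Near $z=1$ the squared radial mass is
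\begin{equation}
M^2\left(\frac Ay+2y^2\right)>2.3\left(\frac{q\phi_c}{v}\right)^{2/3}m_\phi^2. \label{radial}
\end{equation}
In the same region $V=V_0(1-2Ay-y^4)$. The energy is below $V_0$, so $\dot z^2\le m_\phi^2(Ay+y^4/2)$, and then $|\dot y/y|=2|\dot z|/(A/y+2y^2)\le m_\phi$. The modulus thus follows its minimum adiabatically for $v\ll\phi_c$.

Below the critical region, $y^2=1-z^2$ and $V=V_0z^2(2-z^2)$. With primes denoting derivatives with respect to $x=m_\phi t$, the equations of motion are
\begin{subequations}
\begin{eqnarray}
z''+3\frac{R'}{R}z'+z(1-z^2)&=&0,\label{zeq}\\
\frac{(R^3y^2\theta')'}{R^3}+qz^3y\sin(\theta-\alpha)&=&\frac{cb^2}{6}z^2y^2\sin2\theta.\nonumber\\ \label{theq}
\end{eqnarray}
\end{subequations}
The effect of the phase on $z$ and $R$ is suppressed by $v^2/\phi_c^2$. Friction prevents $|z|$ from returning to one, so $a$ never vanishes. At late times $R\propto x^{2/3}$, and $z$ oscillates with amplitude $\sqrt{8/3}/(bx)$.

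While $y$ is small the phase is heavy, and it sits at $\theta-\alpha\simeq(cb^2y/6qz)\sin2\alpha$. This erases the initial conditions. On the plateau the mass of the phase is $M\sqrt w\gg H$, so its fluctuations on cosmological scales are damped by a factor $e^{-3N/2}$. There are no observable isocurvature perturbations.

We must also check that the oscillations do not disorder the phase. At $c=0$, a Fourier mode of $\theta-\alpha$ differs from a free massless field through two terms, $y'/y=O(x^{-2})$ and $qz^3=O(x^{-3})$. The first is integrable. Without the tilt, the retarded Green function for a source at time $x$ is therefore bounded by a constant times $x$, uniformly in $k$. Since $\int^\infty x|z|^3dx$ converges, Gronwall's inequality limits the total amplification to a factor that depends only on $b$ and $q$. The self-resonance of the inflaton is limited in the same way, because $z^2$ is integrable.

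The vacuum fluctuations of the phase are of size $m_\phi/v=g$. For small enough $g$ they remain small, and no strings are formed. Gravitational clustering of the inflaton is harmless, as only its total mass enters below.

The same Green function bound, applied to the source in Eq.~(\ref{theq}), gives
\begin{equation}
\theta-\alpha=O(c\ln x)\sin2\alpha,\qquad \theta'=O(c/x)\sin2\alpha. \label{early}
\end{equation}
After a fixed number of oscillations, at a time $t_0$, we may drop the tilt. Its remaining effect on $\theta$ is of order $\int x|z|^3|\theta-\alpha|dx=O(c)$. This is the reason for a tilt cubic in $\phi$. It selects the phase, and then turns off faster than the $\delta$-term.

From then on we can average over the oscillations, $\langle\phi^2\rangle=\rho_\phi/m_\phi^2$. We assume that the inflaton decays perturbatively into radiation with a constant width $\Gamma\ll m_\phi$, so that $R^3\rho_\phi=Ee^{-\Gamma t}$ with $E$ a constant. Eq.~(\ref{boltz}) becomes
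\begin{equation}
\frac{d}{dt}(R^3n_a)=\frac{\delta}{g^2}\,Ee^{-\Gamma t}\sin2\theta,\qquad n_a=v^2\dot\theta. \label{torque}
\end{equation}
In other words, the inflaton mass depends on $\theta$, and each quantum exerts a torque on the phase for as long as it lives.

The torque would change sign if $\theta$ overshot the minimum at $\pi/2$. To see that it does not, we define $\kappa=d\ln\tan\theta/d\ln R$ and $\Omega=\rho_\phi/(3M_P^2H^2)$. Using $3+\dot H/H^2=1+\Omega/2$, Eq.~(\ref{torque}) is equivalent to
\begin{equation}
\frac{d\kappa}{d\ln R}=c\,\Omega-\left(1+\frac\Omega2\right)\kappa-\kappa^2\cos2\theta. \label{ric}
\end{equation}
At $\kappa=-1$ the r.h.s. is positive. At $\kappa=3/4$ it is at most $(c-3/8)\Omega-3/16$, which is non-positive for all $0\le\Omega\le1$ if $c\le9/16$. For such $c$ a solution cannot leave the interval $-1\le\kappa\le3/4$, and by Eq.~(\ref{early}) ours starts inside it when $c$ is small. Then $\ln\tan\theta$ is finite at all finite times, and $\theta$ stays between $0$ and $\pi/2$. The comoving charge grows \emph{monotonically} throughout reheating.

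For small $c$, Eq.~(\ref{ric}) gives $\kappa=O(c)$ at all times. While the inflaton dominates, $\kappa$ relaxes to $2c/3+O(c^2)$, so that $\tan\theta\simeq(m_\phi t)^{4c/9}\tan\alpha$. Moreover, $|d\ln\sin2\theta/d\ln\tan\theta|\le1$. The ratio of $\sin2\theta$ to its value at $t=1/\Gamma$ thus lies between the powers $(\Gamma t)^{\pm O(c)}$, whose averages with the weight $\Gamma e^{-\Gamma t}$ are $1+O(c)$.

We define the reheating temperature as the ratio of $E$ to the final comoving entropy. Its standard value\cite{ST} is $T_{reh}\simeq0.55\,g_\ast^{-1/4}(\Gamma m_{Pl})^{1/2}$, or $\Gamma\simeq6.9\,T_{reh}^2/M_P$ for $g_\ast=106.75$. Integration of Eq.~(\ref{torque}) then gives the final, conserved asymmetry,
\begin{subequations}
\label{main}
\begin{eqnarray}
\frac{n_a}{s}&=&\frac{\delta}{g^2}\,\frac{T_{reh}}{\Gamma}\,\sin2\theta_{reh},\\
\tan\theta_{reh}&=&\left(\frac{m_\phi}{\Gamma}\right)^{4c/9}\tan\alpha.
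\end{eqnarray}
\end{subequations}
In the limit $v/\phi_c\to0$, the relative errors are of order $c$, $c^2\ln(m_\phi/\Gamma)$ and $\Gamma/m_\phi$.

Eq.~(\ref{main}) has no factor $(M/m_{Pl})^2$, and it does not depend on the strength of the tilt or on the slope of the inflationary valley. The charge present at $t_0$ is smaller than the final one by a factor of order $\Gamma/m_\phi$. Once $\eta\neq0$, the dominant source is the stage of oscillations that was taken to be inert in\cite{DMU,MDU}.

As an example, let us take $\phi_c=M_P$ and $v=0.1M_P$, with the pivot scale leaving the horizon at $w=1$ and $N=50$. Eqs.~(\ref{ns}) and the normalization give
\begin{eqnarray}
&&A=0.022,\quad n_s=0.973,\quad H=1.9\times10^{12}\,\mathrm{GeV},\nonumber\\
&&m_\phi=6.6\times10^{12}\,\mathrm{GeV},\quad M=6.6\times10^{13}\,\mathrm{GeV}.\label{bench}
\end{eqnarray}
The couplings are $g=2.7\times10^{-5}$, $\lambda=2.7\times10^{-4}$ and $|\eta|=2.2\times10^{-3}$, so that $q=2.2$. By Eq.~(\ref{radial}), the radial mass always exceeds $4m_\phi$. The tensor-to-scalar ratio is $6\times10^{-5}$. The measured index is $n_s=0.9728\pm0.0027$ from CMB and DESI data, and $0.968\pm0.003$ from the CMB alone\cite{SPT}. Loops of $a$, of order $M^4/32\pi^2$, are a fraction $10^{-6}$ of the depth $2A^2V_0$ of the plateau.

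For $T_{reh}=10^{12}$~GeV, $c=1/6$ and $\tan\alpha=1/3$, Eq.~(\ref{main}) gives $\theta_{reh}\simeq\pi/4$ and $n_a/s\simeq10^2$. At the same $M$, the fluctuation estimated in\cite{DMU} is below $10^{-11}$.

The transfer of this charge to baryons needs some care. In the broken phase $n_a$ is a rotation of the Goldstone boson, and not an excess of particles that could decay with some branching ratio. If $a$ gives a Majorana mass to right-handed neutrinos, the rotation acts as a chemical potential\cite{CK}. Suppose that inverse decays maintain the equilibrium value $n_{B-L}=c_{B-L}\dot\theta T^2/6$ down to a temperature $T_f<T_{reh}$, with $c_{B-L}$ of order unity. Chun and Jung\cite{CJ} then find
\begin{equation}
\frac{n_B}{s}=\frac{14}{237}\,c_{B-L}\,\frac{n_a}{s}\,\frac{T_f^2}{v^2}.
\end{equation}
For $T_f=T_{reh}/2$ our example gives $n_B/s\simeq2\times10^{-11}c_{B-L}$, which is of the observed order.

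This estimate is conditional. Like the calculations in\cite{DMU,MDU}, Eq.~(\ref{main}) uses the tree-level vacuum, which is degenerate. Inflaton loops give the Goldstone boson a squared mass of order $\delta m_\phi^2/8\pi^2$, comparable to $H^2$ at $T_f$ in the example. This mass must be cancelled, and any massive relic must decay early.

Both the high temperature and the loop mass are avoided if the inflaton is a complex field $\Phi$ with the same charge as $a$. We then take
\begin{eqnarray}
V&=&\frac{1}{4\lambda^2}\left(M^2-\lambda^2|a|^2\right)^2+\frac{\delta}{2}\,\mathrm{Re}\left[\Phi^{\ast2}(a-\eta\Phi)^2\right]\nonumber\\
&&+\frac{|\Phi|^2}{2}\left(m^2+g^2|a-\eta\Phi|^2\right), \label{Vc}
\end{eqnarray}
which reduces to Eq.~(\ref{V}) for real $\Phi$. A common rotation of $a$ and $\Phi$ is now an \emph{exact} symmetry, so the Goldstone boson is massless to all orders. This rotation is also the only new light direction during inflation. Being a symmetry, it cannot affect the asymmetry, and there is again no baryon isocurvature.

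We use the rotation to make $\Phi$ real. For $\delta=0$ at fixed $j$, a reflection symmetry keeps it real, and the solution found above is unchanged. For $\delta\neq0$, the $\delta$-term and the tilt drive $\mathrm{Im}\,\Phi$ with forces of relative size $\delta/g^2$ and $A(\theta-\alpha)$, and $Ac$ is itself of order $\delta/g^2$. Thus $\Phi$ enters the harmonic regime linearly polarized, up to errors of this order. Afterwards the tilt, which is odd in $\Phi$, averages to zero. The remaining anharmonic terms are $O(z^2)$ and integrable.

We shall take $c\ln(m_\phi/\Gamma)\ll1$, so that $a$ stays at $ve^{i\alpha}$. The real and imaginary parts of $e^{-i\alpha}\Phi$ are then normal modes with masses $v\sqrt{g^2\pm\delta}$, which differ by $\Delta m=m_\phi\delta/g^2$. They start in phase, with amplitudes proportional to $\cos\alpha$ and $-\sin\alpha$. The inflaton charge is $n_\Phi=\mathrm{Im}(\Phi^\ast\dot\Phi)$, and the torque on $a$ is $\delta\,\mathrm{Im}(\Phi^{\ast2}a^2)$. Averaging over the fast oscillations, we obtain
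\begin{subequations}
\begin{eqnarray}
R^3n_\Phi&=&-\frac{E}{m_\phi}\sin2\alpha\;e^{-\Gamma t}\sin(\Delta m\,t),\\
\frac{d}{dt}(R^3n_a)&=&\frac{\delta}{g^2}E\sin2\alpha\;e^{-\Gamma t}\cos(\Delta m\,t).
\end{eqnarray}
\end{subequations}
The decay products receive the charge $\Gamma\int R^3n_\Phi\,dt$. Direct integration shows that this is exactly opposite to the charge left in the waterfall field, as the symmetry requires. The universe is neutral, with the compensating charge hidden in a scalar field, as in\cite{DW}.

Let the $U(1)$ be lepton number, with scalar density $2(n_a+n_\Phi)$. Let $\Phi$ decay into pairs of heavy Dirac neutrinos, which do not couple to $a$ and which decay in turn into ordinary leptons. Sphalerons give $n_B=(28/79)n_{B-L}$\cite{HT}, and the result is
\begin{equation}
\frac{n_B}{s}=\frac{56}{79}\,\frac{n_a}{s}=\frac{56}{79}\,\frac{\delta}{g^2}\,\frac{T_{reh}\,\Gamma}{\Gamma^2+\Delta m^2}\,\sin2\alpha. \label{YB}
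\end{equation}
For $\Delta m\ll\Gamma$ the waterfall charge agrees with Eq.~(\ref{main}). The dependence on $\Gamma$ and $\Delta m$ is the one found in\cite{LSM}. What is new is that $\alpha$ is a parameter of the Lagrangian, and that no explicit breaking of the symmetry is needed.

We keep the inflationary parameters~(\ref{bench}) and take $T_{reh}=10^9$~GeV, $\delta/g^2=5\times10^{-7}$ and $\alpha=\pi/4$. Then $\Gamma=2.8$~GeV and $\Delta m=3.3\times10^6$~GeV, and
\begin{equation}
n_B/s\simeq9\times10^{-11},
\end{equation}
in agreement with observation. Here $c=3\times10^{-4}$, so the phase drifts by about $10^{-3}$. The required Yukawa coupling, of order $5\times10^{-6}$, does not disturb the plateau. Loops correct $\delta/g^2$ only by $g^2|\eta|^2/16\pi^2\sim10^{-17}$. The plasma temperature is a few times $10^{10}$~GeV or less while the charge is delivered. Washout by inflaton exchange\cite{LSM}, or by the interactions behind light neutrino masses, is then negligible.

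The mechanism presented here turns the fluctuating charge of complex hybrid inflation into a uniform asymmetry that can be computed up to the end of reheating. One complex coupling provides the CP violation, selects the phase, removes the strings and makes the spectrum red. The lower bound $M/m_{Pl}>10^{-5}$ and the string bound on $v$ found in\cite{DMU} no longer apply.

Our derivation of Eqs.~(\ref{main}) and~(\ref{YB}) holds for $v\ll\phi_c\sim M_P$, where the expansion damps the oscillations before any resonance can develop. It also assumes a constant decay width, and neglects any breaking of the global symmetry by gravity. For $\phi_c\ll M_P$, the vanishing of the mean charge at $\eta=0$ and the linear result~(\ref{trans}) remain valid, but preheating becomes nonlinear\cite{Felder}. We have not determined the final charge in that case, which will probably require lattice simulations.

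\end{document}
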